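\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}{\sc Proposition}[section]
\newtheorem{Lemma}{\sc Lemma}[section]

\newcommand{\inner}[2]{\langle #1,#2 \rangle}
\newcommand{\D}{\mathbb D}
\newcommand{\cH}{\mathcal H}

\title[Homogeneous operators by a comparison of norms]{Homogeneous operators in the Cowen-Douglas class\\ by a comparison of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Kor\'anyi--Misra classification of the homogeneous operators in ${\rm B}_n(\D)$. The intertwining differential operator on which the earlier proofs rest is replaced by an estimate for $\|f'\|/\|f\|$, which is read off the diagonal of a triangular matrix.
\end{abstract}
\maketitle

\section{Introduction}
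\noindent
Let $G$ be the M\"obius group of the unit disc $\D$ and $\tilde G$ its universal cover. A bounded operator $T$ on a separable Hilbert space is \emph{homogeneous} when $\sigma(T)\subseteq\overline\D$ and all the operators $g(T)$, $g\in G$, are unitarily equivalent. Bagchi and Misra \cite{BM} found the homogeneous weighted shifts. Examples of rank two are due to Wilkins \cite{W}, and examples of every rank to Kor\'anyi and Misra \cite{KM08}. The latter authors classified the homogeneous operators of the Cowen-Douglas class in \cite{KM09}, with full proofs in \cite{KM11}.

Recall that $T\in{\rm B}_n(\D)$ if the operators $T-w$, $w\in\D$, are surjective and have $n$-dimensional kernels which together span a dense subspace. We write $M$ for multiplication by $z$. The following classical facts will serve to pass from operators to homogeneous bundles.
\begin{enumerate}
\item[(a)] Each $T\in{\rm B}_n(\D)$ is unitarily equivalent to $M^*$ on a Hilbert space of holomorphic $\mathbb C^n$-valued functions on $\D$, with a reproducing kernel $K$ such that every $K(z,z)$ is invertible \cite{CD}. The bundle \emph{corresponding} to $T$ is $\D\times\mathbb C^n$ with the metric $K(z,z)^{-1}$. It is the antidual of the bundle of eigenspaces $\ker(T-\bar z)$.
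\item[(b)] A strongly continuous projective unitary representation of $G$ lifts to a strongly continuous unitary representation of $\tilde G$ \cite{Ba}.
\item[(c)] The smooth vectors of such a representation are dense \cite{Ga}.
\end{enumerate}

The main point of the classification is that every homogeneous bundle with a reproducing kernel gives a bounded operator in ${\rm B}_n(\D)$. The proofs known to us first construct a differential operator $\Gamma$ from a sum of line bundles to the given bundle, prove that it is equivariant, and use Schur's lemma to express the norm through $\Gamma$. In \cite{KM09} the matrix of $M$ in the resulting orthonormal basis is then estimated. A shorter ending, used for the ball in \cite{KM16,KM19}, shows that the differential operators making up $\Gamma$ are bounded, so that the two Hilbert spaces have the same elements.

We prove this equality of spaces directly (Theorem \ref{compare}), without $\Gamma$ and without computing the norm. If $f$ has weight $\mu$ under the rotations, invariance of the norm forces
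$$\|f'\|^2=\big(\mu(\mu-1)+O(1)\big)\|f\|^2 .$$
The leading term is the same for all bundles, and the relative errors are summable. Repeated differentiation therefore reduces the comparison of two norms to a finite dimensional space.

This argument is the contribution of the present note. The statements proved, including the similarity that follows from Theorem \ref{compare}, belong to Kor\'anyi and Misra \cite{KM09,KM11}. Section 2 obtains their normal form for the bundles from one ordinary differential equation, in place of holomorphic induction. Section 3 proves the classification. Section 4, on which the classification does not depend, recovers their explicit description of the parameters.

\section{A normal form for homogeneous bundles}
By a \emph{homogeneous bundle} we mean a holomorphic Hermitian vector bundle over $\D$ with a smooth action of $\tilde G$ by holomorphic isometric bundle maps covering the action on $\D$. In a global holomorphic frame the sections are functions with values in $V=\mathbb C^n$, the metric is a positive definite matrix function $H$, and the action $U$ on sections is given by a multiplier $J$:
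\begin{equation}\label{action}
\begin{gathered}
U_g^{-1}f=J_g\cdot(f\circ g),\qquad J_{gh}(z)=J_h(z)J_g(hz),\\
H(gz)=J_g(z)^*H(z)J_g(z).
\end{gathered}
\end{equation}

A \emph{pair} $(\Lambda,Y)$ will always consist of operators on $V$ with $\Lambda=\Lambda^*$ and $[\Lambda,Y]=Y$. Thus $Y$ maps the eigenspace $V_\lambda$ of $\Lambda$ into $V_{\lambda+1}$. The pair is \emph{irreducible} if no proper nonzero subspace reduces both operators. In that case the eigenvalues of $\Lambda$ form a string $\eta,\eta+1,\dots,\eta+m$, and $Y$ is a block shift with blocks $Y_j:V_{\eta+j-1}\to V_{\eta+j}$. These are the data $(\eta,Y)$ of \cite{KM09}.

Given a pair, put
\begin{equation}\label{mult}
J_g=\exp\Big(\frac{g''}{2g'}\,Y\Big)\,(g')^{\Lambda},
\end{equation}
using the branch of $\log g'(z)$ on $\tilde G\times\D$ that vanishes at $g=e$. The chain rule and the identity $e^{s\Lambda}Y=e^sYe^{s\Lambda}$ show that $J$ is a multiplier. The stabilizer of $0$ consists of the rotations $r_t$, $t\in\mathbb R$, and $J_{r_t}=e^{it\Lambda}$ is unitary. Hence there is exactly one invariant metric with $H(0)=I$. We call the resulting homogeneous bundle $E^{(\Lambda,Y)}$. When the eigenvalues form a string, it is the bundle $(E^{(\eta,Y)},I)$ of \cite{KM09}, in the same trivialization.

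\begin{Proposition}\label{normal}
Every homogeneous bundle is isomorphic to some $E^{(\Lambda,Y)}$.
\end{Proposition}

\begin{proof}
Write $\partial=d/dz$. The one-parameter subgroups $g_t$ of $\tilde G$ act on $\D$ as the flows of the fields $\xi\partial$ with $\xi=\alpha+i\beta z-\bar\alpha z^2$, $\alpha\in\mathbb C$, $\beta\in\mathbb R$. The pointwise derivative of $U_{g_t}^{-1}$ at $t=0$ is an operator $\xi\partial+a_\xi$, where $a_\xi$ is a holomorphic matrix function. These operators determine $J$, because
\begin{equation}\label{ode}
\tfrac{d}{dt}J_{g_t}(z)=J_{g_t}(z)\,a_\xi(g_tz).
\end{equation}
Taking complex linear combinations, we get operators $L_j=z^{j+1}\partial+a_j$ for $j=-1,0,1$. They satisfy the same relations $[L_j,L_k]=(k-j)L_{j+k}$ as the underlying vector fields.

Choose as a new frame $n$ solutions of the linear equation $L_{-1}s=0$ that are orthonormal at $0$. Then $a_{-1}=0$ and $H(0)=I$. The relations $[L_{-1},L_0]=L_{-1}$ and $[L_{-1},L_1]=2L_0$ become $a_0'=0$ and $a_1'=2a_0$. So there are constant matrices $\Lambda,Y$ with
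\begin{equation}\label{L}
L_{-1}=\partial,\qquad L_0=z\partial+\Lambda,\qquad L_1=z^2\partial+2z\Lambda+Y.
\end{equation}
The relation $[L_0,L_1]=L_1$ becomes $[\Lambda,Y]=Y$. By \eqref{ode}, $J_{r_t}(0)=e^{it\Lambda}$, and this matrix is unitary by \eqref{action}. Thus $\Lambda=\Lambda^*$. Finally, \eqref{mult} has $a_\xi=\xi'\Lambda+\frac12\xi''Y$. It therefore yields the same operators \eqref{L}, and so it is the multiplier of our bundle.
\end{proof}

\subsection{\sc Reproducing kernels}\label{kernels}
A homogeneous bundle \emph{has a reproducing kernel} if there is a Hilbert space $\cH$ of holomorphic sections whose reproducing kernel satisfies $K(z,z)=H(z)^{-1}$, and which is \emph{regular}: any finite number of Taylor coefficients at $0$ of an element of $\cH$ can be prescribed at will. A kernel is determined by its values on the diagonal. Hence $\cH$ is unique, and isomorphisms of holomorphic Hermitian bundles induce unitary maps of these spaces. In particular each $U_g$ is unitary on $\cH$. We let $\mathcal P$ be the set of pairs for which $E^{(\Lambda,Y)}$ has a reproducing kernel, and we write $\cH^{(\Lambda,Y)}$ for the space.

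Regularity is implicit in \cite{KM09}, where it appears as the invertibility of the matrix $N$, and it is explicit in \cite{KM16,KM19}. It excludes no operator. Indeed, if $z\cH\subseteq\cH$, then $\cH$ contains $K(\cdot,0)p$ for every $V$-valued polynomial $p$, and so it is regular because $K(0,0)$ is invertible. Nor can the condition be omitted. The space of all $(f,f')$, with $f$ in the Hardy space, defines a homogeneous bundle of rank two, but it contains $(1,0)$ and not $(z,0)$.

\section{Comparison of the norms and the classification}
For $\mu\in\mathbb R$ let $P_\mu$ be the span of the monomials $z^kv$ with $v\in V_\lambda$ and $k+\lambda=\mu$. It has dimension at most $n$ and does not depend on $Y$. The rotations act by
$$(R_tf)(z):=(U_{r_t}^{-1}f)(z)=e^{it\Lambda}f(e^{it}z),$$
so $P_\mu$ consists of all holomorphic $f$ such that $R_tf=e^{it\mu}f$ for every $t$.

\begin{Lemma}\label{poly}
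Let $(\Lambda,Y)\in\mathcal P$. Then $\cH=\cH^{(\Lambda,Y)}$ is the orthogonal sum of the spaces $P_\mu$, the matrix $\Lambda$ is positive definite, and for all polynomials $p,q$,
\begin{equation}\label{adj}
\inner{p'}{q}=\inner{p}{L_1q}.
\end{equation}
\end{Lemma}

\begin{proof}
The Taylor coefficients $f_k$ depend continuously on $f\in\cH$. So for each polynomial $p=\sum p_kz^k$ there is an element $\gamma p\in\cH$ with
$$\inner{f}{\gamma p}=\sum_k\inner{f_k}{p_k}_V,\qquad f\in\cH.$$
The linear map $\gamma$ has dense range, and it is injective by regularity. Both pairings are invariant under $R_t$, so $\gamma$ commutes with $R_t$. Hence it maps $P_\mu$ into, and therefore onto, itself. This shows that the polynomials form a dense subspace of $\cH$. The $P_\mu$ are orthogonal because they are eigenspaces of the unitary group $R_t$.

It also shows that the inner product of $f$ with a fixed polynomial is a linear function of finitely many Taylor coefficients of $f$. We may thus differentiate $\inner{U_{g_t}^{-1}p}{q}=\inner{p}{U_{g_t}q}$ at $t=0$. It follows that $\alpha L_{-1}-\bar\alpha L_1$ is skew-symmetric on the polynomials. The cases $\alpha=1$ and $\alpha=i$ together give \eqref{adj}.

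Let $0\ne v\in V_\lambda$, regarded as a constant function. By \eqref{adj} we have $\inner{zv}{L_1v}=\|v\|^2$, so $L_1v\neq0$. By \eqref{adj} again, $\|L_1v\|^2=2\lambda\|v\|^2$. Hence $\lambda>0$.
\end{proof}

For $\lambda>0$ let $\mathbb A^{(\lambda)}$ be the scalar space with kernel $(1-z\bar w)^{-2\lambda}$. Its monomials are orthogonal and $\|z^k\|^2=k!/(2\lambda)_k$, where $(x)_k=x(x+1)\cdots(x+k-1)$. For $\Lambda>0$ put
$$\mathbf A^{(\Lambda)}=\bigoplus_\lambda\mathbb A^{(\lambda)}\otimes V_\lambda .$$
The identity $1-|gz|^2=|g'(z)|(1-|z|^2)$ shows that $\mathbf A^{(\Lambda)}=\cH^{(\Lambda,0)}$.

\begin{Theorem}\label{compare}
If $(\Lambda,Y)\in\mathcal P$, then $\cH^{(\Lambda,Y)}$ and $\mathbf A^{(\Lambda)}$ consist of the same functions and have equivalent norms.
\end{Theorem}

\begin{proof}
By \eqref{adj}, $L_1\partial$ is the self-adjoint operator on $P_\mu$ whose quadratic form is $\|f'\|^2$. For $v\in V_\lambda$ and $k=\mu-\lambda$, formula \eqref{L} gives
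$$L_1\partial(z^kv)=k(k-1+2\lambda)\,z^kv+k\,z^{k-1}Yv.$$
So this operator is triangular with respect to the degree, and $Y$ does not enter its diagonal. Its eigenvalues are of the form
$$k(k-1+2\lambda)=\mu(\mu-1)-\lambda(\lambda-1).$$
(This is the usual Casimir computation for $\mathfrak{sl}_2$.) If $C$ is the maximum of $|\lambda(\lambda-1)|$ over the eigenvalues of $\Lambda$, we obtain
\begin{equation}\label{key}
\big(\mu(\mu-1)-C\big)\|f\|^2\le\|f'\|^2\le\big(\mu(\mu-1)+C\big)\|f\|^2,\qquad f\in P_\mu.
\end{equation}
The norm $\|\cdot\|_0$ of $\mathbf A^{(\Lambda)}$ satisfies the same inequalities, being the case $Y=0$.

Fix $\mu_0>1$ with $\mu_0(\mu_0-1)>C$, and put $\rho(f)=\|f\|^2/\|f\|_0^2$. If $0\neq f\in P_\mu$ and $\mu\ge\mu_0$, then \eqref{key} gives $0\ne f'\in P_{\mu-1}$ and
$$\theta_\mu^{-1}\le\frac{\rho(f)}{\rho(f')}\le\theta_\mu,\qquad\text{where}\quad\theta_\mu=\frac{\mu(\mu-1)+C}{\mu(\mu-1)-C}=1+O(\mu^{-2}).$$
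The $\mu$ with $P_\mu\neq0$ lie in finitely many sequences $\lambda,\lambda+1,\dots$. Hence the product $\Theta$ of the $\theta_\mu$ over all such $\mu\ge\mu_0$ is finite.

Repeated differentiation brings any nonzero $f\in P_\mu$ to a nonzero element of $\bigoplus_{\nu<\mu_0}P_\nu$, and changes $\rho$ by a factor between $\Theta^{-1}$ and $\Theta$. On that finite dimensional space $\rho$ and $1/\rho$ are bounded. So the two norms are equivalent on the spaces $P_\mu$, uniformly in $\mu$. Both Hilbert spaces are the orthogonal sum of the $P_\mu$, and in both of them norm convergence implies pointwise convergence. The theorem follows.
\end{proof}

We turn to unitary equivalence, starting with a standard remark. Let $\cH$ be a space as in (a). Then $M-w$ has closed range and $\ker(M-w)^*=K(\cdot,w)V$, so that
$$(M-w)\cH=\{f\in\cH:f(w)=0\}.$$
Suppose that $W$ maps $\cH$ linearly into a space of holomorphic vector functions, and that $W(zf)=g\cdot Wf$ for some $g\in G$. Then $f(gw)=0$ implies $(Wf)(w)=0$. Therefore
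\begin{equation}\label{symbol}
Wf=\Phi\cdot(f\circ g)
\end{equation}
for a unique matrix function $\Phi$. It is holomorphic because $\cH$ contains a frame near each point.

\begin{Proposition}\label{CDprop}
If $(\Lambda,Y)\in\mathcal P$, then $M$ is bounded on $\cH^{(\Lambda,Y)}$, and $M^*$ is a homogeneous operator in ${\rm B}_n(\D)$. If also $(\hat\Lambda,\hat Y)\in\mathcal P$, then the unitary maps $\cH^{(\Lambda,Y)}\to\cH^{(\hat\Lambda,\hat Y)}$ intertwining the multiplication operators are exactly the constant unitary matrices $A$ with $A\Lambda=\hat\Lambda A$ and $AY=\hat YA$.
\end{Proposition}

\begin{proof}
On $\mathbb A^{(\lambda)}$ the operator $M$ is the shift with weights $\sqrt{(k+1)/(k+2\lambda)}$, which tend to $1$. It has spectral radius $1$ and is a compact perturbation of the unweighted shift. So for $w\in\D$ the injective operator $M-w$ is Fredholm of index $-1$. The kernel functions are eigenvectors of $M^*$ with dense span, and hence $M^*\in{\rm B}_1(\D)$.

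By Theorem \ref{compare}, $M$ on $\cH^{(\Lambda,Y)}$ is bounded and similar to a direct sum of $n$ such shifts. Thus $\sigma(M)\subseteq\overline\D$ and $M^*\in{\rm B}_n(\D)$. By \eqref{action}, $U_g^{-1}MU_g=g(M)$, so $M$ is homogeneous. Homogeneity passes to adjoints, since $g(M)^*=\bar g(M^*)$ with $\bar g(z)=\overline{g(\bar z)}$.

For the second statement, mark the objects belonging to $(\hat\Lambda,\hat Y)$ by a hat. Let $\mathcal C$ be the space of bounded $W$ with $WM=\hat MW$ and $W^*\hat M=MW^*$. It contains the unitaries in question. By \eqref{symbol}, such $W$ and $W^*$ are multiplications by matrix functions $\Phi$ and $\Psi$. The reproducing property gives
$$\Phi(z)K(z,0)=\hat K(z,0)\Psi(0)^*.$$
Both kernels equal $I$ at $(0,0)$. So $\Phi(0)=\Psi(0)^*$, and $\Phi(0)$ determines $\Phi$. In particular $\mathcal C$ is finite dimensional.

The group $\tilde G$ acts continuously and isometrically on $\mathcal C$ by $W\mapsto\hat U_gWU_g^{-1}$. Any bounded finite dimensional representation of $\tilde G$ is trivial: a nilpotent element of the simple algebra $\mathfrak{sl}(2,\mathbb R)$ acts nilpotently, and so, by boundedness, as zero. Thus $\Phi J_g=\hat J_g\cdot(\Phi\circ g)$ for all $g$, and differentiation gives $\Phi L_j=\hat L_j\Phi$. By \eqref{L}, $\Phi$ is a constant $A$ that intertwines the two pairs. If $W$ is unitary, then $A^*=\Psi(0)=A^{-1}$.

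Conversely, a unitary $A$ intertwining the pairs also intertwines the multipliers \eqref{mult}. It is therefore an isomorphism of Hermitian bundles, and it induces a unitary map of the Hilbert spaces.
\end{proof}

We can now prove the theorem of Kor\'anyi and Misra.

\begin{Theorem}\label{main}
{\rm (i)} Every homogeneous bundle of rank $n$ with a reproducing kernel corresponds to a homogeneous operator in ${\rm B}_n(\D)$, namely $M^*$ on its Hilbert space of sections.

{\rm (ii)} Every homogeneous operator in ${\rm B}_n(\D)$ is unitarily equivalent to $M^*$ on $\cH^{(\Lambda,Y)}$ for some $(\Lambda,Y)\in\mathcal P$. The pair is unique up to simultaneous unitary conjugation.

{\rm (iii)} The operator, and likewise the bundle, is irreducible if and only if the pair is. The irreducible ones are thus given by the data $(\eta,Y)$ in $\mathcal P$ with $Y$ irreducible. Here $\eta$ and the block sizes are unique, and $Y$ is unique up to conjugation by a block diagonal unitary.
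\end{Theorem}

\begin{proof}
Propositions \ref{normal} and \ref{CDprop} give (i) and the uniqueness in (ii). An operator, or a pair, is irreducible exactly when the only unitaries commuting with it are scalars. So by Proposition \ref{CDprop} the operator and the pair are irreducible together. A splitting of the pair splits the bundle, and a splitting of the bundle splits the kernel and hence the operator. Since the unitaries commuting with $\Lambda$ are the block diagonal ones, (iii) follows.

It remains to prove existence in (ii). Let $T\in{\rm B}_n(\D)$ be homogeneous, and suppose first that it is irreducible. Write $T=M^*$ on $\cH$ as in (a). The unitaries $W_g$ with $W_g^*MW_g=g(M)$ are unique up to scalars, so they form a projective representation of $G$. This is the associated representation of \cite[Theorem 2.2]{BM}. We check its continuity directly.

Let $g_k\to e$, and pass to any subsequence along which $W_{g_k}$ converges weakly. As $g_k(M)\to M$ in norm, the limit commutes with $M$ and $M^*$, so it is a scalar $c$. For $0\ne v\in V$, the vectors $x_k=K(\cdot,g_k^{-1}0)v\in\ker g_k(M)^*$ tend in norm to $x=K(\cdot,0)v\ne0$. The vectors $W_{g_k}x_k$ tend weakly to $cx$ and lie in the finite dimensional space $\ker M^*$, so they converge in norm. Hence $|c|=1$, and $W_{g_k}\to c$ strongly. This proves continuity.

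By (b), $\tilde G$ has a strongly continuous unitary representation $U$ on $\cH$ with $U_g^{-1}M=g(M)U_g^{-1}$. By \eqref{symbol}, $U_g^{-1}f=J_g\cdot(f\circ g)$. The group law and the unitarity of $U$ give the other identities of \eqref{action}, with $H(z)=K(z,z)^{-1}$. Given $(g_0,z_0)$, we can choose by (c) a matrix $F$ whose columns are smooth vectors, with $F(g_0z_0)$ invertible. Then $J_g(z)=(U_g^{-1}F)(z)F(gz)^{-1}$ is smooth near $(g_0,z_0)$. So we have a homogeneous bundle. It has a reproducing kernel by \S\ref{kernels}, and Proposition \ref{normal} supplies the pair.

Now let $T$ be arbitrary. A nonzero direct summand of $T$ lies in some ${\rm B}_k(\D)$ with $k\ge1$, by the constancy of the Fredholm index. So $T=T_1\oplus\dots\oplus T_s$ with irreducible $T_i$ and $s\le n$. Each $g(T_i)$ is unitarily equivalent to an irreducible summand of $T$, hence to some $T_j$: a nonzero projection from that summand to the space of $T_j$ is a multiple of a unitary. Thus $G$ permutes the equivalence classes of the $T_i$. It does so trivially, because it is generated by one-parameter subgroups, whose elements are $s!$-th powers. So every $T_i$ is homogeneous, and we take the direct sum of their pairs.
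\end{proof}

\section{Description of the set $\mathcal P$}
The operator $\Gamma$ and the positivity condition of \cite{KM09} also follow quickly from \eqref{L} and \eqref{adj}. For $\Lambda>0$ put
$$\Gamma=\sum_{k\ge0}\frac1{k!}\,Y^k(2\Lambda)_k^{-1}\partial^k,\qquad S(Q)=\sum_{k\ge0}\frac1{k!}\,Y^k(2\Lambda)_k^{-1}Q\,Y^{*k}.$$
The sums are finite because $Y$ is nilpotent. The equation $S(Q)=I$ has exactly one solution commuting with $\Lambda$, since it expresses the block of $Q$ on $V_\lambda$ through the blocks on $V_{\lambda-1},V_{\lambda-2},\dots$.

\begin{Theorem}\label{P}
A pair $(\Lambda,Y)$ is in $\mathcal P$ if and only if $\Lambda$ and this solution $Q$ are positive definite. In that case $\Gamma Q^{1/2}$ is an equivariant unitary map of $\mathbf A^{(\Lambda)}$ onto $\cH^{(\Lambda,Y)}$.
\end{Theorem}

\begin{proof}
By Lemma \ref{poly} we may assume $\Lambda>0$. Let $v\in V_\lambda$. The commutation relations give $\partial L_1^kv=k(2\lambda+k-1)L_1^{k-1}v$, and \eqref{L} gives $(L_1^kv)(0)=Y^kv$. As $\Gamma$ commutes with $\partial$, we get by induction, comparing derivatives and values at $0$,
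$$\Gamma(z^kv)=L_1^kv/(2\lambda)_k .$$
So $\Gamma$ intertwines the operators \eqref{L} of $(\Lambda,0)$ with those of $(\Lambda,Y)$, first on polynomials and then, by approximation, on all holomorphic functions. It also intertwines the two actions $U^0$ and $U$ of $\tilde G$, because $U_{g_t}\Gamma(U^0_{g_t})^{-1}f$ has pointwise derivative zero in $t$. Since $\Gamma-I$ is nilpotent, $\Gamma$ is bijective on holomorphic functions and on polynomials.

For any $Q>0$ commuting with $\Lambda$, let $\cH_Q$ be the image of $\mathbf A^{(\Lambda)}$ under $\Gamma Q^{1/2}$, with the transported norm. The polynomials are dense in $\cH_Q$, the action $U$ is unitary on it, and \eqref{adj} holds in it. Let $v$ run through an orthonormal eigenbasis of $\Lambda$. Then the functions $L_1^kQ^{1/2}v/\sqrt{k!\,(2\lambda)_k}$ form an orthonormal basis of $\cH_Q$, so its kernel has the value $S(Q)$ at $(0,0)$. If $S(Q)=I$, it follows that $(\Lambda,Y)\in\mathcal P$ and $\cH_Q=\cH^{(\Lambda,Y)}$.

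Conversely, let $(\Lambda,Y)\in\mathcal P$. Define $Q>0$ by $\inner{u}{v}=\inner{Q^{-1}u}{v}_V$ for constant functions $u,v$ in $\cH^{(\Lambda,Y)}$. It commutes with $\Lambda$, as the $V_\lambda\subseteq P_\lambda$ are orthogonal. The inner products of $\cH^{(\Lambda,Y)}$ and $\cH_Q$ agree on constants. In both spaces $\inner{L_1^ju}{L_1^kv}=\inner{\partial^kL_1^ju}{v}$, and $\partial^kL_1^ju$ is constant for $j\le k$. So the inner products agree on all polynomials. The spaces are therefore equal, and $S(Q)=K(0,0)=I$.
\end{proof}

Thus $Q^{1/2}$ is the matrix $N$ of \cite{KM09}. Finally, fix a block shift $Y$ and let $\eta$ vary. The solution $Q$ depends continuously on $\eta>0$ and tends to $I$ as $\eta\to\infty$. So the set of $\eta$ with $(\eta,Y)\in\mathcal P$ is open and nonempty. If $K$ is the kernel for $\eta$, then $(1-z\bar w)^{-2\varepsilon}K$ is the kernel for $\eta+\varepsilon$, $\varepsilon>0$ (a device used in \cite{KM08}). It is regular because it dominates $K$. Hence this set is a half-line $(\eta_Y,\infty)$ with $\eta_Y\ge0$.

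\end{document}
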